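\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle_T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\title[Short proofs of Kadar's wave equation numerology]{\large Short proofs of Kadar's wave equation numerology\\ \small Conformal commutation and dyadic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
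Kadar predicted from decay rates at null and timelike infinity which semilinear wave systems have global small solutions. He confirmed the prediction in three families and found two unstable systems that obey the weak null condition. We give short, self-contained proofs of these theorems. For $\Box\phi=\abs{\partial_v\phi}^q$, one commutation with the conformal vector field replaces the hierarchy of $r^p$ estimates, and the argument also covers the omitted dimension $n=4$. All four instability results are reduced to H\"older's inequality on a dyadic time slab. They need no iteration of tails, no comparison with differential equations and no asymptotic expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Box=\partial_t^2-\Delta$ and $\partial_v=\partial_t+\partial_r$. We study small solutions of the five problems treated in \cite{Kad}. The first is posed on $\R^{n+1}$:
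\begin{equation}\label{dv}
\Box\phi=\abs{\partial_v\phi}^q.
\end{equation}
The others are posed on $\R^{3+1}$. They are the Strauss system
\begin{equation}\label{strauss}
\Box\phi_i=\sum_{j=1}^d a_{ij}\abs{\phi_j}^{c_{ij}},\qquad 1\le i\le d,
\end{equation}
the Strauss--Glassey system
\begin{equation}\label{sg}
\Box\phi_1=\abs{\phi_2}^{q_1},\qquad \Box\phi_2=\abs{\partial_t\phi_1}^{q_2},
\end{equation}
the quadratic system
\begin{equation}\label{quad}
\Box\phi_1=0,\qquad \Box\phi_{i+1}=\phi_i^2\quad(i=1,2,3),\qquad (1\pm\partial_v\phi_4)\Box\eta=(\partial_v\phi_4)^2,
\end{equation}
and the critical system
\begin{equation}\label{crit}
\Box\phi_1=\phi_3^3,\qquad \Box\phi_2=(\partial_t\phi_1)^2,\qquad \Box\phi_3=(\partial_t\phi_2)^2+\phi_1^3.
\end{equation}
All exponents exceed $1$. For \eqref{strauss}, Kadar's decay condition is equivalent to the existence of $s\in\R^d$ with
\begin{equation}\label{D}\tag{D}
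s_i\le c_{ij}-2\quad\text{and}\quad s_i\le c_{ij}(1+s_j)-3\qquad\text{whenever }a_{ij}\ne0;
\end{equation}
see Lemma~\ref{algebra}. Two observations account for most of our simplification.

The first concerns \eqref{dv}. The decay needed there corresponds to an $r^p$ energy with $p$ close to $3$, which is outside the range of the basic $r^p$ estimate when $n>3$. Applying the conformal vector field lowers the required $p$ by two. A single multiplier with $p<1$ then works on the whole cone, including the axis, and pointwise decay follows by integration.

The second concerns blow-up. Let $A_i$ be the average size of $\phi_i$ in $T\le t\le 2T$. If $\Box\phi_i\ge\abs{\phi_j}^c$ and $\phi_j$ radiates, H\"older's inequality gives
\[
T^{-1-c}+A_j^c\lesssim T^{-2}A_i.
\]
Writing $A_i=T^{-1-s_i}$ and taking logarithms, we obtain \eqref{D} up to an error that tends to zero. The other three blow-up proofs use the same inequality.

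\subsection{Comparison to earlier work}
The scalar case of \eqref{strauss} goes back to John \cite{John}, whose use of the positive fundamental solution and of weighted sup norms we follow. Two components were studied in \cite{DGM}. Other ranges of exponents in \eqref{sg} are treated in \cite{HY16,DFW,ISW}, and a recent result for distinct speeds is in \cite{DLW}. The weak null condition is due to Lindblad and Rodnianski \cite{LR}. Kadar designed \eqref{quad} as a counterexample to the conjecture in \cite{DP}, while \eqref{crit} is a variant of a stable system of Hidano and Yokoyama \cite{HY22}.

The only proofs of the theorems below that we know are those of \cite[\S\S4--6]{Kad}. For \eqref{dv} they use a separate local theory, two levels of $r^p$ hierarchy from \cite{DR,AAG}, and separate nonlinear estimates in near and far regions. For blow-up they use pointwise tails, a lemma on systems of differential inequalities and, for \eqref{quad}, the polyhomogeneity theory of \cite{HV}. We need none of these.

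Our ingredients have known ancestors. The multiplier in Lemma~\ref{energy} combines the weight of Dafermos and Rodnianski \cite{DR}, Alinhac's ghost weight \cite{Ali}, and the singular Morawetz weight used for radial $H^2$ solutions in \cite{HWY}. The conformal field is the time translation of the inverted picture, as in Christodoulou's conformal method \cite{Chr}. Related commutations are used to improve decay in \cite{Luk,AAG}. Lemma~\ref{average} is the test function inequality of \cite{MP} and \cite[\S\S2--3]{ISW}, with a cutoff that vanishes near the initial time. The exponents are Kadar's, as is the growth along outgoing rays exploited in Sections~\ref{sgblow} and~\ref{critblow}. Sections~\ref{sgexist} and~\ref{strexist} are streamlined versions of his arguments.

\subsection{Main results}
All data are posed at $t=0$ and supported in $\{\abs x\le1\}$, and solutions are supported in $\{\abs x\le t+1\}$. We write $\phi^L$ for the free wave with the data of $\phi$. A \emph{strip} is a set $\{t-r\in I,\ t+r\ge C\}$, where $I$ is a compact interval of positive length. For \eqref{sg} put
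\[
s_*=(q_2-2)+q_2(q_1-2)=q_2(q_1-1)-2.
\]

\begin{mainthm}[Stability results]\label{A}
In each of the following cases, data of sufficiently small size $\delta$ give a global solution.
\begin{enumerate}
\item Equation \eqref{dv} with $n\ge3$, $\frac{n+1}2q(q-1)>1$ and $q<1+\frac2{n-2}$, for radial data in $H^2\times H^1$. The solution is unique among radial functions in $C_tH^2\cap C^1_tH^1$, and $\sup_t\norm{\partial\phi(t)}_{H^1}\lesssim\delta$.
\item System \eqref{strauss} with $a_{ij}\in\R$ and $c_{ij}>2$, for data in $H^2\times H^1$, provided that \eqref{D} is solvable for all exponents sufficiently close to $(c_{ij})$. The solution lies in $C_tH^2\cap C_t^1H^1$.
\item System \eqref{sg} with $q_1<2$ and $q_1q_2s_*>1$, for radial data in $W^{2,\infty}\times W^{1,\infty}$. As in \cite{Kad}, the equations hold in Duhamel's form.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Instability results]\label{B}
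There is no global $C^2$ solution in the following cases.
\begin{enumerate}
\item System \eqref{strauss} with $a_{ij}\ge0$ and \eqref{D} unsolvable, for radial data such that each $r\phi_j^L$ has a positive lower bound on some strip.
\item System \eqref{sg} with $q_1<2$ and $q_1q_2s_*<1$, for any nonzero radial data.
\item System \eqref{quad} with either sign, for any smooth data with $\phi_1^L\not\equiv0$.
\end{enumerate}
Moreover, \eqref{quad} satisfies the weak null condition.
\end{mainthm}

\begin{mainthm}[Instability on the critical curve]\label{C}
Take radial data with $\phi_1^L,\phi_3^L\ge0$, such that $(\partial_t-\partial_r)(r\phi_1)>0$ somewhere on $\{t=0\}$. Then \eqref{crit} has no global $C^2$ solution. If the cubes are replaced by their absolute values, the hypothesis $\phi_1^L,\phi_3^L\ge0$ can be dropped.
\end{mainthm}

Let $g\ge0$ be a nonzero radial bump function. The data $(0,\delta g)$ in every component meet all the hypotheses on data in Theorems~\ref{B} and~\ref{C}, for every $\delta>0$. So the vacuum is unstable in each case.

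\begin{remark}
Three points go beyond what is proved in \cite{Kad}. We allow $n=4$ in Theorem~\ref{A}(1) and exponents $1<c_{ij}\le2$ in Theorem~\ref{B}(1). Theorem~\ref{B}(3) holds for both signs rather than for at least one.
\end{remark}

\begin{remark}
The summary in \cite[\S1.6]{Kad} differs in two places from the theorems of \cite[\S5]{Kad} to which it refers. We follow the latter, for the following reasons.

First, the summary omits the openness assumption in Theorem~\ref{A}(2). It is needed: \eqref{D} is solvable for $\Box\phi=\abs\phi^{1+\sqrt2}$, which is unstable \cite{Sch}.

Second, the summary prints $1+\frac4{n-2}$ for the upper bound in Theorem~\ref{A}(1). Stability in $H^2\times H^1$ fails when $q>1+\frac2{n-2}$. To see this, put $t_*=M^{1-q}/(q-1)$ and take data $(0,Mg(x/t_*))$, where $g$ is a radial bump equal to $1$ on $\{\abs x\le4\}$. Their norm tends to $0$ as $M\to\infty$. A radial $H^2$ solution is $C^1$ off the axis. In the triangle $\abs{r-2t_*}\le t_*-t$ it therefore agrees with the solution of $\phi''=(\phi')^q$, $\phi'(0)=M$, whose derivative blows up at $t_*$.
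\end{remark}

\begin{remark}
We do not reproduce the bootstrap norms of \cite[\S5.1]{Kad}; our decay estimate for \eqref{dv} is \eqref{decay}. In \cite[\S6.3]{Kad}, system \eqref{crit} is considered for nonnegative data, and the argument there uses that the free waves are nonnegative. This can fail for nonzero position data, so Theorem~\ref{C} states it as a hypothesis.
\end{remark}

\subsubsection*{Notation and coordinates}
We use $r=\abs x$ and the shifted null coordinates
\[
u=\frac{t-r+3}2,\qquad v=\frac{t+r+3}2,\qquad r=v-u,\qquad \partial_u=\partial_t-\partial_r,\qquad\partial_v=\partial_t+\partial_r.
\]
Solutions and sources are supported in $\Omega=\{t\ge0,\ u\ge1\}$, where $1\le u\le v\sim1+t$. An \emph{outgoing ray} is a line $u=\text{const}$ in $\Omega$. It starts on the axis if $u\ge3/2$, and on $\{t=0\}$ otherwise. The ratio $r/v$ increases along it. Constants in $\lesssim$ depend on the equation and on fixed exponents. In Section~\ref{blow} they may also depend on the solution, but never on $T$.

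\subsubsection*{Outlook}
Section~\ref{exponents} treats the algebra of \eqref{D}, and Section~\ref{tools} the linear estimates. Theorem~\ref{A} is proved in Section~\ref{exist}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{blow}. We assume only textbook facts, such as the formulas of d'Alembert and Kirchhoff, the inequalities of Hardy and Sobolev, and uniqueness and finite speed of propagation for linear waves and for $C^2$ solutions of semilinear systems.

\section{The critical exponents}\label{exponents}
In three dimensions, the condition of \cite[\S3.3]{Kad} is the solvability of
\begin{equation}\label{minmax}
\sigma_i=\max\big(0,\max_j(2-c_{ij}+c_{ij}\sigma_j)\big),\qquad
s_i=\min_j\big(c_{ij}-2+\min(0,-c_{ij}\sigma_j,c_{ij}s_j-1)\big).
\end{equation}
Here $j$ runs over the indices with $a_{ij}\ne0$, and $s_i=+\infty$ if there are none. When all $c_{ij}>2$, Kadar uses only the second equation, with $\sigma=0$.

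\begin{lemma}\label{algebra}
\textup{(a)} Either form of the condition is equivalent to the solvability of \eqref{D}.

\textup{(b)} If \eqref{D} is solvable for some exponents $\tilde c_{ij}\in(1,c_{ij})$, then it is solvable for $c_{ij}$ with all inequalities strict.
\end{lemma}

\begin{proof}
(a) A solution of either form satisfies \eqref{D} once $+\infty$ is replaced by a large number. Conversely, let $s$ satisfy \eqref{D} and put $\sigma_i=\max(0,-s_i)$. Since $\min(0,c_{ij}s_j-1)\le-c_{ij}\sigma_j$, the two relations in \eqref{minmax} hold with $\ge$ and $\le$ respectively. Iterating their right-hand sides therefore decreases $\sigma$ and increases $s$, within the bounds $\sigma_i\ge0$ and $s_i\le\min_j(c_{ij}-2)$. The limit is a solution. For the second form, keep $\sigma=0$ and iterate only $s$.

(b) With $x=1+s$, the hypothesis reads $x_i\le\tilde c_{ij}-1$ and $x_i\le\tilde c_{ij}x_j-2$. Let $C=2+\max c_{ij}$. Put $y_i=x_i$ if $x_i>0$, and $y_i=-C^{1-x_i}$ otherwise. Then $y_i\le x_i<c_{ij}-1$. If $x_j>0$, then $y_i\le x_i<c_{ij}y_j-2$. If $x_j\le0$, then $x_i\le x_j-2$, and so $y_i\le C^2y_j<c_{ij}y_j-2$.
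\end{proof}

\section{Linear lemmas}\label{tools}

\subsection{$L^2$ theory}\label{L2}
Let $n\ge3$, $k=\frac{n-1}2\ge1$ and $V=k(k-1)r^{-2}$. For radial $\phi$, the equation $\Box\phi=F$ becomes
\[
\psi_{uv}+V\psi=G,\qquad \psi=r^k\phi,\quad G=r^kF.
\]
For any weights $f,g$, the product rule gives
\begin{equation}\label{identity}
\begin{split}
&\partial_u(f\psi_v^2+gV\psi^2)+\partial_v(g\psi_u^2+fV\psi^2)\\
&\qquad=2(f\psi_v+g\psi_u)G+f_u\psi_v^2+g_v\psi_u^2+\big((fV)_v+(gV)_u\big)\psi^2.
\end{split}
\end{equation}
Fix $s\in(\frac12,1)$ and $\epsilon\in(0,1)$, and set
\[
p=2s-1,\qquad R=\frac1u-\frac1v=\frac r{uv},\qquad m=-\frac1\epsilon\,\partial_uR^\epsilon=u^{-1-\epsilon}\Big(\frac vr\Big)^{1-\epsilon}.
\]
Thus $0<p<1$, $0\le R\le1$ and $\int_1^vm\dd u\le1/\epsilon$. With all integrals restricted to $\Omega$ and all suprema essential, define
\begin{gather*}
\norm\phi_X^2=\sup_u\int v^p\psi_v^2\dd v+\iint v^pm\,(r^k\phi_v)^2\dd u\dd v,\\
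\norm F_Y^2=\iint v^p\,\frac{G^2}m\dd u\dd v,\qquad
\norm F_{Y'}^2=\iint\Big(\frac vu\Big)^{1+\epsilon}\frac{G^2}m\dd u\dd v.
\end{gather*}

\begin{lemma}[Energy estimates]\label{energy}
For radial data in $H^1\times L^2$ and radial $F\in Y$, the solution of $\Box\phi=F$ lies in $C_tH^1\cap C^1_tL^2$, and
\[
\norm\phi_X\lesssim\norm{\partial\phi(0)}_{L^2}+\norm F_Y,\qquad
\sup_t\norm{\partial\phi(t)}_{L^2}\lesssim\norm{\partial\phi(0)}_{L^2}+\norm F_{Y'}.
\]
\end{lemma}

\begin{proof}
The norms $Y$ and $Y'$ are equivalent on bounded time intervals. By density it is therefore enough to prove the two estimates for smooth $\phi$. Then $V\psi^2$ vanishes on the axis, since either $k>1$ or $V=0$.

Take $f=v^p(1+R^\epsilon)$ and $g=0$ in \eqref{identity}. We have $f_u=-\epsilon v^pm$. Also $(fV)_v\le0$, because $v/r$ and $R/r$ decrease in $v$ and $p+\epsilon<2$. Integrate over $\Omega\cap\{u\le u_0,\ v\le v_0\}$. The boundary terms on the axis and on $v=v_0$ are nonnegative. The term on $t=0$ is $O(\norm{\partial\phi(0)}_{L^2}^2)$ by Hardy's inequality. Since $2f\abs{\psi_vG}\le\frac\epsilon2v^pm\psi_v^2+Cv^pG^2/m$, we get
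\[
\sup_u\int v^p\psi_v^2\dd v+\iint v^pm\,\psi_v^2\dd u\dd v\lesssim\norm{\partial\phi(0)}_{L^2}^2+\norm F_Y^2.
\]
As $r^k\phi_v=\psi_v-k\psi/r$, it remains to bound $\psi/r$. Let $w=v^pm$. Since $w/r^p$ decreases in $v$,
\[
\partial_v\Big(\frac{w\psi^2}r\Big)\le\frac{2w\psi\psi_v}r-(1-p)\frac{w\psi^2}{r^2}\le Cw\psi_v^2-\frac{1-p}2\,\frac{w\psi^2}{r^2}.
\]
The quantity $w\psi^2/r$ vanishes on the axis and is $O(\psi^2/r^2)$ on $t=0$. Integration completes the first estimate.

For the second, take $f=2+\beta$ and $g=2-\beta$, where $\beta=r^\epsilon/(1+r^\epsilon)$. Then $f_u=g_v=-\beta'$ and $(fV)_v+(gV)_u=2(\beta V)'\le0$. So the right side of \eqref{identity} is at most $CG^2/\beta'$, and
\[
1/\beta'\lesssim r^{1-\epsilon}v^{2\epsilon}=(v/u)^{1+\epsilon}/m.
\]
Integrate over a time slab. There is no flux through the axis, where $f=g$ and $\psi_u^2=\psi_v^2$. The flux through a time slice is comparable to $\int(\psi_t^2+\psi_r^2+V\psi^2)\dd r=\int\abs{\partial\phi}^2r^{n-1}\dd r$.
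\end{proof}

The conformal field and its action on $\phi$ are
\[
K_0=u^2\partial_u+v^2\partial_v,\qquad K\phi=r^{-k}K_0(r^k\phi)=K_0\phi+k(u+v)\phi.
\]
Both have polynomial coefficients in $(t,x)$. From $K_0r=(u+v)r$ one checks that
\begin{equation}\label{commute}
\Box K\phi=\big(K+2(u+v)\big)\Box\phi,\qquad K_0(\phi_v)=(K\phi)_v-k\phi-\big(2v+k(u+v)\big)\phi_v.
\end{equation}

\begin{lemma}[Pointwise decay]\label{pointwise}
Let $\phi\in C_tH^2\cap C_t^1H^1$ be radial, with data of norm at most $1$ in $H^2\times H^1$. Suppose that $\norm{K\phi}_X\le1$ and $r^k\abs{\Box\phi}\le u^{-2}v^{-s}(v/r)^{1/2}$. Then
\begin{equation}\label{decay}
\abs\phi+v\abs{\phi_v}\lesssim W:=v^{-k}u^{-s}(v/r)^{k-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\chi=K_0\psi=r^kK\phi$ and $\Phi=(uv)^k\phi=R^{-k}\psi$. At fixed $u$ we have $v^2\partial_v=\partial_R$, and the equation for $\psi$ gives
\[
v^2(\chi_v-u^2G)=\psi_{RR}-k(k-1)R^{-2}\psi=R^{-k}\big(R^{2k}\Phi_R\big)_R.
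\]
Together with $K_0R=0$, this yields
\begin{equation}\label{transport}
\partial_v(R^{2k}v^2\Phi_v)=R^k(\chi_v-u^2G),\qquad R^k(u^2\Phi_u+v^2\Phi_v)=\chi.
\end{equation}
Consider the part of an outgoing ray up to $(u,v)$. On it $r'/v'\le r/v$, so
\[
\int v'^{-p}\dd v'\lesssim v^{-p}r,\qquad \int v'^{-s}(v'/r')^{1/2}\dd v'\le(r/v)^{s-1/2}\int_0^r r'^{-s}\dd r'.
\]
By the hypotheses and Cauchy--Schwarz,
\[
\int\big(\abs{\chi_v}+u^2\abs G\big)\dd v'\lesssim v^{1-s}(r/v)^{1/2}.
\]
On almost every ray from the axis, $\chi$ and $R^{2k}v^2\Phi_v$ start from $0$, since their quotients by $r$ are locally square integrable by Hardy's inequality. At $t=0$ we have $\abs\chi+R^kv^2\abs{\Phi_v}\lesssim(r/v)^{1/2}$, by the radial Sobolev inequality
\begin{equation}\label{sobolev}
\abs{z(r)}\le\int_r^\infty\abs{z'}\lesssim r^{1/2-k}\norm{\nabla z}_{L^2}.
\end{equation}
Now integrate $\chi_v$ and the first identity in \eqref{transport} along the ray, on which $R$ increases. With the second identity, this gives
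\[
u^2\abs{\Phi_u}+v^2\abs{\Phi_v}\lesssim R^{-k}v^{1-s}(r/v)^{1/2}=u^kv^{1-s}(v/r)^{k-1/2}.
\]
The bound holds for all $r>0$, since $\Phi$ is $C^1$ there.

The line $v=2u$ starts at $(t,r)=(0,1)$, where $\Phi=0$. Integration along it gives $\abs{\Phi(u,2u)}\lesssim u^{k-s}$, because $s<k$. Next integrate $\Phi_v$ from $(u,2u)$ to $(u,v)$, noting that $v'/r'\le2v/r$ on this segment. We obtain $\abs\Phi+v\abs{\Phi_v}\lesssim u^{k-s}(v/r)^{k-1/2}$, which implies \eqref{decay}.
\end{proof}

\subsection{$L^\infty$ theory in three dimensions}
Let $n=3$. For data of size $\delta$ in $H^2\times H^1$,
\begin{equation}\label{free}
\abs{\phi^L}\lesssim\delta v^{-1}\one_{u\le2}.
\end{equation}
For $t\le1$ this is Sobolev embedding. For $t\ge1$ it follows from Kirchhoff's formula and $\int_{\abs{y-x}=t}\abs z\dd S\le\norm{\nabla z}_{L^1}$.

For radial data, d'Alembert's formula gives $r\phi^L=h(v)-h(u)$, with $h$ supported in $[1,2]$. If the data have size $\delta$ in $W^{2,\infty}\times W^{1,\infty}$, then $\norm h_{W^{2,\infty}}\lesssim\delta$. In that case $\partial_t\phi^L$ and $\partial_v(r\phi^L)$ also obey \eqref{free}.

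Let $\Box^{-1}$ be the solution operator with zero data. It preserves positivity. For radial $F$, extend $G=rF$ by zero outside $\Omega$. Then
\begin{align}
r\,\Box^{-1}F&=\int_1^u\!\!\int_u^vG(u',v')\dd v'\dd u',\label{rect}\\
2r\,\partial_t\Box^{-1}F&=\int_u^vG(u,v')\dd v'+\int_1^u\big(G(u',v)-G(u',u)\big)\dd u'.\label{dt}
\end{align}

\begin{lemma}[Upper bounds]\label{upper}
Let $r\abs F\le v^{-a}w(u)$, where $F$ need not be radial. Then
\[
\abs{\Box^{-1}F}\lesssim v^{-1}u^{1-a}\int_1^uw\quad\text{if }a>1,\qquad
\abs{\Box^{-1}F}\lesssim v^{-a}\int_1^uw\quad\text{if }a<1.
\]
\end{lemma}

\begin{proof}
By positivity we may apply \eqref{rect} to the radial majorant. Evaluate $\int_u^vv'^{-a}\dd v'$ and use $1-(u/v)^{\abs{a-1}}\lesssim r/v$.
\end{proof}

\begin{lemma}[Lower bounds]\label{lower}
\textup{(a)} Let $\phi\in C^2$ be radial with $G=r\Box\phi\ge0$. For $v\ge2$,
\[
2r\,\partial_t\phi\ge e(u)+\int_u^vG(u,v')\dd v',
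\]
where $e$ is locally bounded. For $u<3/2$, $e(u)$ is the value of $\partial_u(r\phi)$ at the start of the ray.

\textup{(b)} Let finitely many $C^2$ functions $\phi_i$ satisfy $\phi_i^L\ge0$. Suppose that on each bounded time interval $\Box\phi_i\ge-C\sum_j\phi_j^-$, where $\phi^-=\max(0,-\phi)$. Then all $\phi_i\ge0$.
\end{lemma}

\begin{proof}
(a) Use \eqref{dt} and put $e(u)=-h'(u)-\int_1^uG(u',u)\dd u'$. For $u<3/2$ the last integral is over points with $t<0$, so it vanishes.

(b) The function $M(t)=\max_i\sup_x\phi_i^-$ obeys $M(t)\lesssim\int_0^t(t-\tau)M(\tau)\dd\tau$. Hence $M=0$.
\end{proof}

\subsection{Dyadic averages}
Still with $n=3$, let $\zeta(\tau)=\exp\big(-\frac1{(\tau-1)(2-\tau)}\big)$ on $(1,2)$ and $\zeta=0$ elsewhere. For large $T$ and $z$ supported in $\Omega$, put
\[
\av z=T^{-4}\iint z(t,x)\,\zeta(t/T)\dd x\dd t.
\]
We have $\av{\one_\Omega}\sim1$, and $\av{\one_S}\sim T^{-1}$ for every strip $S\subset\Omega$.

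\begin{lemma}\label{average}
If $\phi\in C^2$ is supported in $\Omega$ and $c>1$, then
\[
\av{\Box\phi}\lesssim T^{-2}\av{\abs\phi^c}^{1/c},\qquad \av{\Box\phi}\lesssim T^{-1}\av{\abs{\partial_t\phi}^c}^{1/c}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\av{\Box\phi}=T^{-6}\iint\phi\,\zeta''(t/T)=-T^{-5}\iint\partial_t\phi\,\zeta'(t/T)$. Use $\abs{\zeta'}+\abs{\zeta''}\lesssim\zeta^{1/c}$ and H\"older's inequality.
\end{proof}

\section{Global existence}\label{exist}
Throughout this section $\kappa=C_0\delta\le1$, where $C_0$ is chosen large and then $\delta$ small.

\subsection{The $\partial_v\phi$ nonlinearity}
\begin{proof}[Proof of Theorem~\ref{A}(1)]
Put $\gamma=(k+1)(q-1)$ and $\theta=(k-\frac12)(q-1)$. The hypotheses on $q$ say exactly that $\gamma q>1$ and $\theta<1$. Also $\gamma>\frac12$, since either $q\le2$ or $\gamma>2$. So we may choose the parameters of Section~\ref{L2} with
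\[
\max(\tfrac12,\tfrac1q)<s<\min(1,\gamma),\qquad 0<\epsilon<\min(sq-1,\,1-\theta,\,p).
\]
Then
\[
(W/v)^{q-1}=v^{-\gamma}u^{s-sq}(v/r)^\theta\le\mu:=v^{-\gamma}u^sm.
\]
We use three properties of $\mu$:
\begin{equation}\label{mu}
\norm{\mu z_v}_Y+\norm{\mu z_v}_{Y'}\le2\norm z_X,\qquad \norm{\mu W}_Y\lesssim1,\qquad \frac{r^k\mu W}v\le u^{-2}v^{-s}\Big(\frac vr\Big)^{1/2}.
\end{equation}
The first holds because $\mu\le(u/v)^sm$ and $2s\ge1+\epsilon$. For the others, note that $r^k\mu W=v^{-\gamma}m(r/v)^{1/2}$. Hence $\norm{\mu W}_Y^2\le\epsilon^{-1}\int_1^\infty v^{p-2\gamma}\dd v$, which is finite as $s<\gamma$. The third follows from $m\le v/(ur)$.

Let $\cB$ consist of the radial functions supported in $\Omega$ that have the given data and satisfy $N(\phi)\le\kappa$, where
\[
N(\phi)=\sup\frac{\abs\phi+v\abs{\phi_v}}W+\sum_{Z\in\{1,\partial_t,K\}}\norm{Z\phi}_X+\sup_t\big(\norm{\partial\phi}_{L^2}+\norm{\partial^2\phi}_{L^2}\big).
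\]
Give $\cB$ the metric induced by $\norm z_*=\norm z_X+\sup_t\norm{\partial z}_{L^2}$. It is complete, by weak lower semicontinuity of the norms. For $\phi\in\cB$ let $F=\abs{\phi_v}^q$, and let $\cT\phi$ solve $\Box\cT\phi=F$ with the given data.

\emph{Boundedness.} We have $\abs{\phi_v}^{q-1}\le\kappa^{q-1}\mu$. By the chain rule and \eqref{commute},
\begin{equation}\label{sources}
\abs{\Box Z\cT\phi}\lesssim\kappa^{q-1}\mu\abs{(Z\phi)_v}\quad(Z=1,\partial_t),\qquad
\abs{\Box K\cT\phi}\lesssim\kappa^{q-1}\mu\abs{(K\phi)_v}+\kappa^q\mu W.
\end{equation}
Since $\phi_v\in L^\infty_tH^1\cap C_tL^2$ and $2q<\frac{2n}{n-2}$, we have $F\in C_tL^2$ and $\norm{F(t)}_{L^2}\lesssim\kappa^q$. Consequently $Z\cT\phi$, which a priori lies in $C_tL^2\cap C^1_tH^{-1}$, has data of size $O(\delta+\kappa^q)$ in $H^1\times L^2$. By linear uniqueness, Lemma~\ref{energy} applies to it.

From \eqref{mu} and \eqref{sources} we get the bound $O(\delta+\kappa^q)$ for the three $X$ norms, and for the energies of $\cT\phi$ and $\partial_t\cT\phi$. The equation $\Delta\cT\phi=\partial_t^2\cT\phi-F$ controls the remaining second derivatives and shows that $\cT\phi\in C_tH^2\cap C^1_tH^1$. Finally $F\le\kappa^q\mu W/v$, so Lemma~\ref{pointwise} applies by \eqref{mu}. Thus $N(\cT\phi)\lesssim\delta+\kappa^q$, and $\cT$ maps $\cB$ to itself. The same argument with $F=0$ shows that $\phi^L\in\cB$.

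\emph{Contraction.} For $\phi,\tilde\phi\in\cB$ we have $\abs{\Box(\cT\phi-\cT\tilde\phi)}\lesssim\kappa^{q-1}\mu\abs{(\phi-\tilde\phi)_v}$. Hence $\norm{\cT\phi-\cT\tilde\phi}_*\lesssim\kappa^{q-1}\norm{\phi-\tilde\phi}_*$, and the fixed point is the required solution.

\emph{Uniqueness.} Let $z$ be the difference of two radial solutions in $C_tH^2\cap C_t^1H^1$. On a bounded time interval, $\abs{\Box z}\lesssim r^{-\theta}\abs{z_v}$ by \eqref{sobolev}. Apply Lemma~\ref{energy} on $\{t\le\tau\}$. Since $r^{-\theta}/m\to0$ at the axis, the contribution of small $r$ is absorbed by $\norm z_X$. This leaves $\norm{\partial z(\tau)}_{L^2}^2\lesssim\int_0^\tau\norm{\partial z}_{L^2}^2\dd t$, so $z=0$.
\end{proof}

\subsection{The Strauss--Glassey system}\label{sgexist}
\begin{proof}[Proof of Theorem~\ref{A}(3)]
Write $s=s_*>0$ and choose $b$ with $1/q_2<b<\min(1,q_1s)$. Let $\cB$ consist of the radial $\phi_2$ supported in $\Omega$ such that $r\phi_2$ is continuous, is Lipschitz along outgoing rays, and satisfies
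\[
\abs{\phi_2}+\abs{\partial_v(r\phi_2)}\le\kappa v^{-1}u^{-s}.
\]
This set is complete for the distance $D=\sup vu^s\abs{\phi_2-\tilde\phi_2}$. Define
\[
\phi_1=\phi_1^L+\Box^{-1}\abs{\phi_2}^{q_1},\qquad\cT\phi_2=\phi_2^L+\Box^{-1}\abs{\partial_t\phi_1}^{q_2},
\]
and put $G_1=r\abs{\phi_2}^{q_1}$, $G_2=r\abs{\partial_t\phi_1}^{q_2}$.

\emph{Boundedness.} In $\Omega$ we have $G_1+v\abs{\partial_vG_1}\lesssim\kappa^{q_1}v^{1-q_1}u^{-b}$. In \eqref{dt}, write $G_1(u',v)-G_1(u',u)$ as the integral of $\partial_vG_1$ plus a possible jump at $t=0$. The jump is $O(\kappa^{q_1})$, and occurs only if $3-u'\in[u,v]\cap[1,2]$. Therefore
\[
r\abs{\partial_t(\phi_1-\phi_1^L)}\lesssim\kappa^{q_1}\int_u^v\big(u^{-b}v'^{1-q_1}+u^{1-b}v'^{-q_1}+\one_{v'\le2}\big)\dd v'\lesssim\kappa^{q_1}u^{-b}\,r\,v^{1-q_1}.
\]
Here the first term of the integrand dominates the others, and we used $q_1<2$. It follows that
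\[
\abs{\partial_t\phi_1}\lesssim\kappa v^{1-q_1}u^{-b},\qquad G_2\lesssim\kappa^{q_2}v^{-1-s}u^{-bq_2}.
\]
As $bq_2>1$, Lemma~\ref{upper} and the $v$ derivative of \eqref{rect} give
\[
\abs{\cT\phi_2}+\abs{\partial_v(r\cT\phi_2)}\lesssim(\delta+\kappa^{q_2})v^{-1}u^{-s}.
\]

\emph{Contraction.} We have $\abs{G_1-\tilde G_1}\lesssim Dv^{1-q_1}u^{-b}$. Estimating the three terms of \eqref{dt} separately gives $r\abs{\partial_t(\phi_1-\tilde\phi_1)}\lesssim Dv^{2-q_1}u^{-b}$. Hence $\abs{G_2-\tilde G_2}\lesssim\kappa^{q_2-1}Dv^{-1-s}u^{-bq_2}$. By Lemma~\ref{upper}, $\cT$ has Lipschitz constant $O(\kappa^{q_2-1})$.
\end{proof}

\subsection{The Strauss system}\label{strexist}
\begin{proof}[Proof of Theorem~\ref{A}(2)]
By Lemma~\ref{algebra}(b), choose $s$ with
\[
c_{ij}-2-s_i>\max(0,1-c_{ij}s_j)\qquad\text{whenever }a_{ij}\ne0.
\]
On continuous functions supported in $\Omega$, use the norm $\max_i\sup vu^{s_i}\abs{\phi_i}$. For $c=c_{ij}>2$ with $a_{ij}\neq0$, Lemma~\ref{upper} gives
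\[
\Box^{-1}\big(\one_\Omega\,v^{-c}u^{-cs_j}\big)\lesssim v^{-1}u^{2-c}\int_1^uu'^{-cs_j}\dd u'\lesssim v^{-1}u^{-s_i}.
\]
By this and \eqref{free}, the Duhamel map preserves the ball of radius $\kappa$ and has Lipschitz constant $O(\kappa)$ there. Its fixed point is bounded on bounded time intervals. The nonlinearity is thus locally bounded in time with values in $L^2$, and the energy estimate gives $\phi\in C_tH^1$. The nonlinearity then takes values in $H^1$, and a second energy estimate gives $\phi\in C_tH^2\cap C^1_tH^1$.
\end{proof}

\section{Blow-up results}\label{blow}
In each proof we suppose that a global $C^2$ solution exists, and we let $T\to\infty$. For radial data the solution is radial, by uniqueness.

\subsection{The Strauss system}
\begin{proof}[Proof of Theorem~\ref{B}(1)]
Let $c=\min c_{ij}$. By positivity, $\phi_j\ge\phi_j^L\gtrsim v^{-1}$ on a strip. In particular we may define real numbers $s_j(T)$ by
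\[
A_j:=\av{\abs{\phi_j}^c}^{1/c}=T^{-1-s_j(T)}.
\]
If $a_{ij}>0$, then the bound on the strip, H\"older's inequality and Lemma~\ref{average} give
\[
T^{-1-c_{ij}}+A_j^{c_{ij}}\lesssim\av{\abs{\phi_j}^{c_{ij}}}\lesssim\av{\Box\phi_i}\lesssim T^{-2}A_i.
\]
Taking logarithms,
\[
s_i(T)\le c_{ij}-2+o(1),\qquad s_i(T)\le c_{ij}(1+s_j(T))-3+o(1).
\]
Write \eqref{D} as $Ms\le b$ for a matrix $M$. The right-hand sides for which this system is solvable form the cone $\operatorname{ran}M+[0,\infty)^N$. This cone is finitely generated, hence closed. We have shown that $b$ lies in its closure. So \eqref{D} is solvable, a contradiction.
\end{proof}

\begin{remark}
In \cite{Kad}, system \eqref{strauss} is also written with $\phi_j\abs{\phi_j}^{c_{ij}-1}$. Section~\ref{strexist} applies to that version unchanged. It is also unstable when $a_{ij}\ge0$ and \eqref{D} fails: for data $(0,\delta g)$ with $g\ge0$, its solutions are nonnegative by Lemma~\ref{lower}(b), and so solve \eqref{strauss}.
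\end{remark}

\subsection{The Strauss--Glassey system}\label{sgblow}
\begin{proof}[Proof of Theorem~\ref{B}(2)]
Suppose first that $\partial_t\phi_1=0$ for $t>1$. Then $-\Delta\phi_1=\abs{\phi_2}^{q_1}$ there. Integration in $x$ gives $\phi_2=0$, and then $\phi_1=0$. By backward uniqueness the data vanish, which was excluded.

So $r\abs{\partial_t\phi_1}^{q_2}>0$ at some point $(u_0,v_0)$ with $v_0>\max(u_0,2)$. Take a compact interval $I$ of positive length in $(\max(u_0,2),v_0)$. For $u\in I$ and large $v$, the free wave vanishes and the rectangle in \eqref{rect} contains a fixed neighbourhood of $(u_0,v_0)$. Thus $\phi_2\gtrsim v^{-1}$ on a strip. Since $q_1<2$, Lemma~\ref{lower}(a) gives $r\partial_t\phi_1\gtrsim v^{2-q_1}$ far out on this strip. Hence
\[
Q:=\av{\abs{\partial_t\phi_1}^{q_2}}\gtrsim T^{-1-q_2(q_1-1)}=T^{-3-s_*}.
\]
Put $P=\av{\abs{\phi_2}^{q_1}}$. Lemma~\ref{average} gives $P\lesssim T^{-1}Q^{1/q_2}$ and $Q\lesssim T^{-2}P^{1/q_1}$. Therefore $Q^{q_1q_2-1}\lesssim T^{-2q_1q_2-q_2}$. Comparing exponents,
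\[
0\le(3+s_*)(q_1q_2-1)-2q_1q_2-q_2=q_1q_2s_*-1,
\]
contrary to the hypothesis.
\end{proof}

\subsection{The critical problem}\label{critblow}
\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{lower}(b), a solution of \eqref{crit} with $\phi_1^L,\phi_3^L\ge0$ has $\phi_1,\phi_3\ge0$. So it is enough to treat the system with absolute values. Put $A_i=\av{\abs{\phi_i}^3}^{1/3}$. By Lemma~\ref{average},
\[
A_3^3\lesssim T^{-2}A_1,\qquad A_1^3+\av{(\partial_t\phi_2)^2}\lesssim T^{-2}A_3.
\]
Hence $\max(A_1,A_3)\lesssim T^{-1}$, and then $\av{(\partial_t\phi_2)^2}\lesssim T^{-3}$.

On the other hand, the hypothesis on the data and Lemma~\ref{lower}(a) give $r\partial_t\phi_1\gtrsim1$ on a strip in $\{u<3/2\}$. There $r\Box\phi_2\gtrsim v^{-1}$, so the same lemma gives $r\partial_t\phi_2\gtrsim\log v$ for large $v$. Thus $\av{(\partial_t\phi_2)^2}\gtrsim T^{-3}\log^2T$, a contradiction.
\end{proof}

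\subsection{The quadratic weak null problem}
We first check the weak null condition as formulated in \cite[\S1.2]{Kad}. Write each field as $\varepsilon r^{-1}U(\rho,\tau,x/r)$, with $\rho=t-r$ and $\tau=\varepsilon\log t$. The terms containing $\partial_v\phi_4$ do not contribute at leading order, and the reduced system of \eqref{quad} is
\[
\partial_\tau\partial_\rho U_1=0,\qquad2\partial_\tau\partial_\rho U_{i+1}=U_i^2\quad(i=1,2,3),\qquad\partial_\tau\partial_\rho U_\eta=0.
\]
Successive integration solves it globally, as the condition requires.

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Put $A_i=\av{\phi_i^2}^{1/2}$. By Plancherel's theorem and the Riemann--Lebesgue lemma,
\[
\norm{\phi_1(t)}_{L^2}^2\to\tfrac12\norm{\phi_1(0)}_{L^2}^2+\tfrac12\norm{\partial_t\phi_1(0)}_{\dot H^{-1}}^2>0.
\]
So $A_1^2\gtrsim T^{-3}$. Lemma~\ref{average} gives $A_{i+1}\gtrsim T^2A_i^2$, whence
\begin{equation}\label{growth}
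A_2\gtrsim T^{-1},\qquad A_3\gtrsim1,\qquad A_4\gtrsim T^2.
\end{equation}
The coefficient $1\pm\partial_v\phi_4$ cannot vanish in $\{r>0\}$, since the last equation would read $0=1$. It equals $1$ outside $\Omega$, so it is positive throughout. Also $\phi_4\ge\phi_4^L\ge-C$. To contradict \eqref{growth}, it is therefore enough to prove $\phi_4\lesssim v^{7/4}$.

\emph{The minus sign.} Here $\partial_v\phi_4<1$. Approaching the axis from opposite directions gives $\partial_t\phi_4(t,0)\le1$. Integration along the axis and along outgoing rays yields $\phi_4\le C+t$.

\emph{The plus sign.} Here $\partial_v\phi_4>-1$. Starting from $r\phi_1^2\lesssim v^{-15/16}\one_{u\le2}$, three applications of Lemma~\ref{upper} give
\[
\abs{\phi_2}\lesssim v^{-15/16},\qquad\abs{\phi_3}\lesssim uv^{-7/8},\qquad\abs{\phi_4}\lesssim u^3v^{-3/4}.
\]
Along each outgoing ray, at a fixed angle, we conclude that
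\[
\phi_4(u,v)\le\phi_4(u,v^{7/4})+v^{7/4}\lesssim v^{3-21/16}+v^{7/4}\lesssim v^{7/4}.\qedhere
\]
\end{proof}

\begin{thebibliography}{DGM97}

\bibitem[AAG18]{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic, \emph{A vector field approach to almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes}, Ann. PDE \textbf{4} (2018). arXiv:1612.01565.

\bibitem[Ali01]{Ali} S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001).

\bibitem[Chr86]{Chr} D.~Christodoulou, \emph{Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. \textbf{39} (1986).

\bibitem[DFW18]{DFW} W.~Dai, D.~Fang and C.~Wang, \emph{Global existence and lifespan for semilinear wave equations with mixed nonlinear terms}, arXiv:1810.10232.

\bibitem[DGM97]{DGM} D.~Del Santo, V.~Georgiev and E.~Mitidieri, \emph{Global existence of the solutions and formation of singularities for a class of hyperbolic systems}, in Geometrical Optics and Related Topics, Birkh\"auser, 1997.

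\bibitem[DLW26]{DLW} W.~Dai, M.~Liu and C.~Wang, \emph{Critical curve for three-dimensional radial wave systems with distinct speeds}, arXiv:2611.07710.

\bibitem[DP20]{DP} Y.~Deng and F.~Pusateri, \emph{On the global behavior of weak null quasilinear wave equations}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem[DR09]{DR} M.~Dafermos and I.~Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.

\bibitem[HV20]{HV} P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE \textbf{6} (2020).

\bibitem[HWY12]{HWY} K.~Hidano, C.~Wang and K.~Yokoyama, \emph{The Glassey conjecture with radially symmetric data}, J. Math. Pures Appl. \textbf{98} (2012). arXiv:1107.0847.

\bibitem[HY15]{HY16} K.~Hidano and K.~Yokoyama, \emph{Life span of small solutions to a system of wave equations}, arXiv:1505.05924.

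\bibitem[HY21]{HY22} K.~Hidano and K.~Yokoyama, \emph{Global existence and blow up for systems of nonlinear wave equations related to the weak null condition}, arXiv:2103.07650.

\bibitem[ISW19]{ISW} M.~Ikeda, M.~Sobajima and K.~Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations \textbf{267} (2019). arXiv:1807.03937.

\bibitem[Joh79]{John} F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem[Kad23]{Kad} I.~Kadar, \emph{Small data non-linear wave equation numerology: The role of asymptotics}, arXiv:2302.07312.

\bibitem[LR03]{LR} H.~Lindblad and I.~Rodnianski, \emph{The weak null condition for Einstein's equations}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003).

\bibitem[Luk09]{Luk} J.~Luk, \emph{Improved decay for solutions to the linear wave equation on a Schwarzschild black hole}, arXiv:0906.5588.

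\bibitem[MP01]{MP} E.~Mitidieri and S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001).

\bibitem[Sch85]{Sch} J.~Schaeffer, \emph{The equation $u_{tt}-\Delta u=|u|^p$ for the critical value of $p$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{101} (1985).

\end{thebibliography}
\end{document}
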